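\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qtr}{\mathbb Q^{\mathrm{tr}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbf D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[Algebras of $(p,p)$-classes of conjugate varieties]{Algebras of $(p,p)$-classes of conjugate varieties in every birational class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder showed that the algebra of $K$-rational $(p,p)$-classes is not invariant under conjugation of varieties if the field $K\subseteq\C$ lies in no imaginary quadratic field. We prove that this happens, with arbitrarily many distinct algebras, inside every birational equivalence class of dimension $\geq4$ if $K\neq\R,\C$, and of dimension $\geq5$ if $K=\R,\C$. The bound is optimal for each $K$. Every automorphism of $\C$ which moves a totally real number in $K$ is detected by a simply connected threefold over a number field; for $K=\R,\C$, no other automorphism is detected by any variety. As an application, we lower from $10$ to the optimal value $4$ the dimension from which every birational class contains non-homeomorphic conjugate varieties.
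\end{abstract}

\maketitle

\section{Introduction}
An automorphism $\sigma$ of $\C$ acts on the equations of a smooth complex projective variety $X$ and produces the conjugate variety $X^\sigma$. The two varieties have the same Hodge numbers, isomorphic algebras of algebraic cycle classes and isomorphic complex cohomology algebras. However, Serre \cite{serre} showed that they need not be homeomorphic, and Charles \cite{charles} that their real cohomology algebras can differ. For recent results on the topology of conjugate character varieties, see \cite{shen-zhang}.

Given a subfield $K\subseteq\C$, we put
\[
H^{p,p}(X,K):=H^{p,p}(X)\cap H^{2p}(X,K)\quad\text{and}\quad H^{\ast,\ast}(X,K):=\bigoplus_pH^{p,p}(X,K).
\]
If $K$ lies in an imaginary quadratic field, then this graded algebra equals $H^{\ast,\ast}(X,\Q)\otimes K$, and the Hodge conjecture predicts that it is conjugation invariant. For all other fields, invariance fails:

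\begin{theorem}[Schreieder \cite{schreieder}]\label{thm:S}
If $K\subseteq\C$ lies in no imaginary quadratic field, then $H^{\ast,\ast}(X,K)\ncong H^{\ast,\ast}(X^\sigma,K)$ for some $X$ and some $\sigma$.
\end{theorem}

For $K\neq\R,\C$, the examples in \cite{schreieder} come from products of elliptic curves and Kummer surfaces with transcendental moduli. For $K=\R,\C$, they are special varieties of dimension $\geq4$ over cyclotomic fields. In this paper we study how far the variety and the automorphism in Theorem \ref{thm:S} can be prescribed.

\subsection{Algebras of $K$-rational $(p,p)$-classes in a birational class}
Put
\[
n(K):=\begin{cases}4&\text{if }K\neq\R,\C,\\ 5&\text{if }K=\R\text{ or }K=\C.\end{cases}
\]
Our main result gives, for each field in Theorem \ref{thm:S}, the exact range of dimensions in which examples exist in all birational classes.

\begin{theorem}\label{thm:main}
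Suppose that $K\subseteq\C$ lies in no imaginary quadratic field, and let $m\geq2$. Then every birational equivalence class of dimension $\geq n(K)$ contains $m$ conjugate smooth projective varieties whose algebras $H^{\ast,\ast}(-,K)$ are pairwise non-isomorphic.

The bound is optimal: if $X$ is rational of dimension $<n(K)$, then $H^{\ast,\ast}(X,K)\cong H^{\ast,\ast}(X^\sigma,K)$ for all $\sigma$.
\end{theorem}

For $K\neq\R,\C$, the algebras are distinguished by their dimensions, and the automorphisms can be made to fix any given countable field.

\begin{theorem}\label{thm:dim}
Suppose that $K\neq\R,\C$ lies in no imaginary quadratic field. Let $L\subseteq\C$ be a countable subfield, let $m\geq2$ and let $Z$ be a smooth projective variety of dimension $n\geq4$. Then there are a blow-up $X$ of $Z$ and $\sigma_1,\dots,\sigma_m\in\Aut(\C/L)$ such that, for each $2\leq p\leq n-2$, the spaces $H^{p,p}(X^{\sigma_i},K)$ have pairwise distinct dimensions.
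\end{theorem}

\subsection{Prescribed automorphisms and varieties over number fields}
Let $\Qtr$ denote the field of totally real algebraic numbers. The cases $K=\R,\C$ of Theorem \ref{thm:main} come from a construction which works for all $K$ with $K\cap\Qtr\neq\Q$.

\begin{theorem}\label{thm:tr}
Let $K\subseteq\C$ be a subfield, and suppose that $\sigma\in\Aut(\C)$ moves an element of $K\cap\Qtr$.
\begin{enumerate}
\item There is a simply connected smooth projective threefold $X$, defined over $\Qbar$, with $H^{\ast,\ast}(X,K)\ncong H^{\ast,\ast}(X^\sigma,K)$.
\item Every smooth projective variety $Z$ of dimension $\geq5$ has a blow-up $X$ with $H^{\ast,\ast}(X,K)\ncong H^{\ast,\ast}(X^\sigma,K)$. If $Z$ is defined over $\Qbar$, then $X$ can be chosen to be so as well.
\end{enumerate}
\end{theorem}

For $K=\R,\C$ there are no examples among surfaces, by the Hodge index theorem. Thus three is the least dimension in which Theorem \ref{thm:S} holds for these fields.

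Together with the invariance results of Section \ref{sec:inv}, Theorems \ref{thm:dim} and \ref{thm:tr} give two characterizations which do not depend on any conjecture.

\begin{corollary}\label{cor:inv}
Let $K\subseteq\C$ be a subfield.
\begin{enumerate}
\item For $K=\R,\C$, an automorphism $\sigma$ satisfies $H^{\ast,\ast}(X,K)\cong H^{\ast,\ast}(X^\sigma,K)$ for all $X$ if and only if it fixes $\Qtr$ pointwise.
\item There is a countable field $L$ such that $H^{\ast,\ast}(-,K)$ is invariant under $\Aut(\C/L)$ if and only if $K$ is $\R$, $\C$ or a subfield of an imaginary quadratic field.
\end{enumerate}
\end{corollary}

By Theorem \ref{thm:tr}, Theorem \ref{thm:S} holds for varieties over number fields whenever $K\cap\Qtr\neq\Q$. In \cite{schreieder}, this was shown for fields $K$ which contain certain real cyclotomic fields. For $K\subseteq\Qbar$, our condition should be necessary: if it fails, then the Hodge conjecture and Grothendieck's period conjecture imply invariance over $\Qbar$, see Proposition \ref{prop:period}.

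We leave open the invariance of $H^{\ast,\ast}(-,\Q)$ under all of $\Aut(\C)$. For $K\neq\R,\C$, we also do not determine exactly which automorphisms preserve $H^{\ast,\ast}(-,K)$.

\subsection{Applications to real cohomology algebras}
Schreieder \cite{schreieder} found conjugate varieties with distinct even-degree real cohomology algebras in every birational class of dimension $\geq10$. Our method yields the optimal bounds.

\begin{theorem}\label{thm:real}
Every birational equivalence class of dimension $\geq4$ contains conjugate smooth projective varieties with non-isomorphic real cohomology algebras. In dimension $\geq5$, one can arrange that already the even-degree subalgebras are non-isomorphic.
\end{theorem}

Neither bound can be lowered: conjugate rational threefolds are diffeomorphic, and conjugate rational fourfolds have isomorphic even-degree real cohomology algebras (Proposition \ref{prop:low}).

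\subsection{Constructions and methods of proof}
We place a birational model of a suitable variety above a point of $Z$ and blow it up. Centers above a point are also used in \cite{schreieder}, where the bound $10$ comes from embedding a fourfold into $\CP^9$. To reach codimension two we must resolve singularities, and this adds cohomology over which we have no control. We therefore work with ranks and signatures attached to divisor classes. These are additive under blow-ups. If conjugation changes such a number on the center, then it changes it on the ambient variety either before or after the blow-up.

These numbers are not invariants of the abstract algebra. The key step, in Section \ref{sec:rigid}, is a further blow-up along curves which forces every isomorphism of algebras to respect the relevant divisor classes up to a common scalar.

The centers are abelian surfaces and the threefolds of Section \ref{sec:threefolds}. For the former, we adapt the proof in \cite{schreieder} to a countable base field, using the Ax--Lindemann theorem in place of computations with theta constants. The latter are built by the method of Voisin \cite{voisin:inv} and Charles \cite{charles}, who record endomorphisms by blowing up their graphs; as in \cite{schreieder}, we then pass to complete intersections. The device of labelling centers by blowing up different numbers of copies also appears in work of Hu and Zhang \cite{hu-zhang}.

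\subsection{Conventions}
Apart from parameter spaces, varieties are smooth, projective and connected over $\C$ unless stated otherwise. A blow-up of $Z$ is the result of finitely many blow-ups along smooth centers. We usually omit pullbacks from the notation. Isomorphisms of algebras are graded, and $(X^\sigma)^\tau=X^{\tau\sigma}$. The signature $\sgn$ of a real quadratic form, possibly degenerate, is the number of positive minus the number of negative eigenvalues.

\section{Preliminaries}
\subsection{Algebraic and transcendental classes on conjugate varieties}
Base change gives $\sigma$-linear isomorphisms $H^q(X,\Omega^p)\to H^q(X^\sigma,\Omega^p)$. They respect products, pullbacks and the algebraic cycle classes $(2\pi i)^p[V]$ of subvarieties $V$ of codimension $p$, see \cite{charles-schnell}. Multiplying them by $(\sigma(2\pi i)/2\pi i)^p$, we get a $\sigma$-linear isomorphism of bigraded algebras
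\begin{equation}\label{eq:sigma}
\bigoplus H^{p,q}(X)\stackrel\sim\longrightarrow\bigoplus H^{p,q}(X^\sigma)\quad\text{with}\quad[V]\mapsto[V^\sigma].
\end{equation}
It commutes with algebraic correspondences with rational coefficients. If $\Theta$ is such a correspondence acting on $H^{p,q}(X)$, then (\ref{eq:sigma}) therefore maps the $a$-eigenspace of $\Theta$ onto the $\sigma(a)$-eigenspace of $\Theta^\sigma$.

The map (\ref{eq:sigma}) restricts to an isomorphism between the $\Q$-algebras of algebraic classes which preserves intersection numbers. We denote the \emph{$K$-linear} extension of this restriction by $D\mapsto D^\sigma$.

Let $\NS(X)\subseteq H^2(X,\Q)$ be the span of the divisor classes, and let $T(X)\subseteq H^2(X,\Q)$ be the annihilator of the curve classes. The pairing between $\NS(X)$ and the span of the curve classes is perfect. Hence $H^2(X,\Q)=\NS(X)\oplus T(X)$ as Hodge structures, and
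\[
H^{1,1}(X,K)=\NS(X)_K\oplus T^{1,1}(X,K),\quad\text{where}\quad T^{1,1}(X,K):=T(X)_K\cap H^{1,1}(X).
\]
Birational morphisms induce isomorphisms on $T(-)$, and (\ref{eq:sigma}) maps $T(X)_\C$ onto $T(X^\sigma)_\C$.

\subsection{Cohomology of blow-ups}\label{subsec:bl}
Let $V\subseteq X$ be a smooth subvariety of codimension $c\geq2$. Then
\begin{equation}\label{eq:bl}
H^\ast(Bl_VX,\Q)=H^\ast(X,\Q)\oplus\bigoplus_{i=1}^{c-1}H^{\ast-2i}(V,\Q)(-i)
\end{equation}
as Hodge structures, see \cite[Section 7.3]{voisin1}. By the projection formula, this is also a decomposition of $H^\ast(X,\Q)$-modules, where classes on $X$ act on $H^\ast(V,\Q)$ by restriction. If $c=2$ and $\eta$ is a class of even degree on $X$, then the two summands are orthogonal for the form $\int\eta xy$, and on the second summand this form is
\begin{equation}\label{eq:codim2}
(a,b)\mapsto-\int_V\eta ab.
\end{equation}

Suppose now that $V=C$ is a curve with normal bundle of degree $d$, and that $n=\dim X\geq3$. Let $e$ be the class of the exceptional divisor and let $f\in H^4(Bl_CX,\Q)$ be the class of its fiber over a point of $C$. For $x\in H^2(X,\C)$ and $\ell(x):=\int_Cx$, we have the standard formulas
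\begin{equation}\label{eq:curve}
ex=\ell(x)f,\qquad ex^2=0,\qquad\int e^{n-1}x=(-1)^n\ell(x),\qquad\int e^n=(-1)^nd.
\end{equation}
For $n\geq4$, the new part of $H^4$ has basis $f,e^2$. For $n=3$, it has basis $f$, and $e^2=df-[C]$.

\subsection{Placing a variety above a point}
\begin{lemma}\label{lem:place}
Let $Z$ be a variety of dimension $n$, let $z\in Z$, and let $V$ be a variety with $1\leq\dim V\leq n-2$. Then there is a blow-up $W\to Z$, whose centers lie above $z$ and have dimension $<\dim V$, with the following properties.
\begin{enumerate}
\item The fiber over $z$ contains a smooth subvariety $V'$ which admits a birational morphism to $V$.
\item Every class in $\NS(V')$ is the restriction of a linear combination of exceptional divisors of $W\to Z$.
\end{enumerate}
If $Z$, $z$ and $V$ are defined over $\Qbar$, then so is the construction.
\end{lemma}

\begin{proof}
Blow up $z$. Since $\dim V<n-1$, the exceptional divisor $\CP^{n-1}$ contains a possibly singular subvariety $V_0$ birational to $V$. By Hironaka \cite{hironaka}, blow-ups of $V_0$ along smooth nowhere dense centers resolve first its singularities and then the rational map to $V$. We blow up the same centers in the ambient variety. The strict transform $V'$ of $V_0$ then satisfies (1).

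Choose smooth divisors in $V'$ which span $\NS(V')$, and blow them up in the ambient variety, one after another. At each step, the strict transform of $V'$ is isomorphic to $V'$, and the new exceptional divisor cuts out the chosen divisor on it. This gives (2).
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}
Fix $K$ as in Theorem \ref{thm:dim}. If $K$ is uncountable, let $\cM$ be the affine plane, which parametrizes products of two elliptic curves by their $j$-invariants. If $K$ is countable, let $\cM$ be the coarse moduli space of principally polarized abelian surfaces. In both cases $\cM$ is irreducible and defined over $\Q$, and the surfaces $A_s$, $s\in\cM$, satisfy $A_s^\sigma\cong A_{\sigma(s)}$. Put
\[
d(s):=\dim H^{1,1}(A_s,K).
\]

Let $L\subseteq\C$ be countable and algebraically closed. A complex point of an irreducible variety over $L$ is called $L$-generic if it lies on no proper closed subvariety defined over $L$. The group $\Aut(\C/L)$ acts transitively on such points.

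\begin{proposition}\label{prop:generic}
There are $L$-generic points $s,s'\in\cM$ with $d(s)<d(s')$.
\end{proposition}

\begin{proof}
We write $K_\R:=K\cap\R$. As $K\neq\R,\C$, this is a proper subfield of $\R$.

\textbf{Case 1:} $K$ is uncountable.

For $\tau$ in the upper half plane, put $E_\tau=\C/(\Z+\tau\Z)$. On $E_\tau\times E_{\tau'}$ we have $dz=x+\tau y$ and $dz'=x'+\tau'y'$ for a rational basis $x,y,x',y'$ of $H^1$. The classes $xy$, $x'y'$, $dz\,d\overline{z}'$ and $d\overline z\,dz'$ form a basis of $H^{1,1}$. If $\tau=ia$ and $\tau'=ib$ with $a,b>0$, then the last two can be replaced by
\[
xx'+ab\cdot yy'\quad\text{and}\quad xy'-(a/b)\cdot yx'.
\]
So $d=2$ if neither $ab$ nor $a/b$ lies in $K$, and $d=4$ if both do.

The complement of two lines in the $K_\R$-vector space $\R$ is uncountable. This is clear if $K_\R$ is countable, and otherwise it follows by considering a third line. Since $j$ has countable fibers, we can thus choose first $a>0$ and then a positive $b\notin aK_\R\cup a^{-1}K_\R$ such that $s=(j(ia),j(ib))$ is $L$-generic. Then $d(s)=2$.

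If $K\subseteq\R$, we can also choose positive $a,b\in K$ which give an $L$-generic point $s'$, and $d(s')=4$. Otherwise, $K$ has uncountably many elements in each of the two half planes. We then choose an $L$-generic point $s'=(j(\tau),j(\tau'))$ with $\tau,\overline{\tau}'\in K$. The class $dz\,d\overline z'$ is $K$-rational, and so $d(s')\geq3$.

\textbf{Case 2:} $K$ is countable.

The primitive second cohomology of a principally polarized abelian surface is a rational quadratic space $U$ of type $(2,3)$. Siegel's upper half space $\mathcal H$ is a connected component of
\[
\{[\omega]\in\CP(U_\C):\ \omega^2=0,\ \omega\overline\omega>0\},
\]
and the primitive $(1,1)$-classes at $[\omega]$ are those orthogonal to $\omega$ and $\overline\omega$. Since $K$ and $L$ are countable, a very general point of $\mathcal H$ gives an $L$-generic point $s$ with $d(s)=1$.

We next construct a nonzero $v\in U_K$ whose real and imaginary parts span a negative definite subspace $P\subseteq U_\R$ with $P\cap U=0$. Let $v_0,v_1,v_2\in U$ be a basis of a negative definite subspace. If $K_\R$ contains an irrational number $t$, take $v=v_0+tv_1$.

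If $K_\R=\Q$, then $K$ contains at most one quadratic field, and such a field is imaginary. By assumption, $K$ therefore contains a non-real number $t$ which satisfies no quadratic equation over $\Q$. Take $v=v_0+tv_1+t^2v_2$. Then $P$ consists of the real vectors $\sum c_iv_i$ with
\[
c_2-(t+\overline t)c_1+t\overline tc_0=0.
\]
A nonzero rational solution would give $\overline t=(c_1t-c_2)/(c_0t-c_1)\in K$. Then $t+\overline t$ and $t\overline t$ would lie in $K_\R=\Q$, contrary to the choice of $t$. So $P\cap U=0$.

The linear section $\mathcal H_P:=\mathcal H\cap\CP(P^\perp_\C)$ is a connected complex manifold of dimension $3-\dim P\geq1$ which spans $\CP(P^\perp_\C)$. Along $\mathcal H_P$, the class $v$ has type $(1,1)$, and so $d\geq2$. Since $P\cap U=0$, a very general point of $\mathcal H_P$ gives a surface of Picard number one. Such a surface has Hodge group $Sp_4$, see \cite{moonen-zarhin}; that is, the point is Hodge generic.

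The Ax--Lindemann theorem of Pila and Tsimerman \cite{pila-tsimerman} states that the maximal irreducible algebraic subsets of the preimage in $\mathcal H$ of a closed subvariety of $\cM$ are weakly special. Since the adjoint group of $Sp_4$ is simple, a weakly special subset through a Hodge generic point is a point or all of $\mathcal H$. Hence the image of $\mathcal H_P$ is Zariski dense in $\cM$. By Baire's theorem, it contains an $L$-generic point $s'$, and $d(s')\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
After enlarging $L$, we may assume that it is algebraically closed and that $Z$ is defined over $L$. By Proposition \ref{prop:generic}, we can choose inductively points $s_i,s_i'\in\cM$, $1\leq i\leq m$, with $d(s_i)<d(s_i')$, each generic over the algebraic closure of the field generated by $L$ and the points of smaller index. The tuples $(s_1',\dots,s_k',s_{k+1},\dots,s_m)$, $0\leq k\leq m$, are $L$-generic in $\cM^m$. Let $\sigma_k\in\Aut(\C/L)$ map $(s_1,\dots,s_m)$ to the $k$-th tuple.

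Use Lemma \ref{lem:place} to place birational models of $A_{s_1},\dots,A_{s_m}$ above $m$ distinct points of $Z$, and let $X$ be obtained by blowing up these surfaces. All other centers are points or curves. For $2\leq p\leq n-2$, the second cohomology of each surface occurs exactly once in $H^{2p}(X,\Q)$, by (\ref{eq:bl}). Hence
\[
\dim H^{p,p}(X^\sigma,K)=c_p+\sum_{i=1}^m d(\sigma(s_i))
\]
for all $\sigma\in\Aut(\C/L)$, where $c_p$ does not depend on $\sigma$. For $\sigma=\sigma_k$, this number increases strictly with $k$.
\end{proof}

\section{Some simply connected threefolds with special divisor classes}\label{sec:threefolds}
In this section, $\sigma\in\Aut(\C)$ and $\alpha\in K\cap\Qtr$ satisfy $\sigma(\alpha)\neq\alpha$. Replacing $\alpha$ by $a\alpha+b$ for suitable positive integers $a,b$, we assume that $\alpha$ is an algebraic integer whose conjugates all lie in an interval $(t,2t)$ with $t\geq2$. Then no conjugate of $\alpha$ equals $1$ or a product of two conjugates.

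\subsection{A surface with a special correspondence}
\begin{lemma}\label{lem:surface}
There are a simply connected surface $S$ and a $2$-cycle $\Theta$ on $S\times S$ with rational coefficients, both defined over $\Qbar$, such that:
\begin{enumerate}
\item the $\alpha$-eigenspace of $\Theta$ on $H^2(S,\C)$ lies in $H^{1,1}(S)$;
\item every conjugate $\alpha'\neq\alpha$ of $\alpha$ is an eigenvalue of $\Theta$ on $H^{2,0}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\geq2$ be the degree of $\alpha$. The inclusion of $\Q(\alpha,i)$ into $\C$, together with the embeddings $(\alpha,i)\mapsto(\alpha',-i)$ for $\alpha'\neq\alpha$, is a CM type $\Phi$. So $A=\C^g/\Phi(\Z[\alpha,i])$ is an abelian variety which can be defined over $\Qbar$, see \cite{shimura}. Consider
\[
B:=A\times\C/\Z[i]\quad\text{with the endomorphism}\quad u:=(i\alpha,i).
\]
The eigenvalues of $u^\ast$ on $H^{1,0}(B)$ are $i$, $i\alpha$ and the numbers $-i\alpha'$ with $\alpha'\neq\alpha$. On $H^2(B,\C)=\Lambda^2H^1(B,\C)$, the eigenvalue $\alpha$ arises only as $(i\alpha)(-i)$ and as $(-i\alpha)i$, both times in type $(1,1)$. The eigenvalue $\alpha'=(-i\alpha')i$ occurs in type $(2,0)$.

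Let $Km(B)$ be the quotient by $-1$ of the blow-up of $B$ in its $2$-torsion points. This is a smooth projective variety of dimension $g+1$, and it is simply connected \cite{spanier}. Choose a very ample class on $Km(B)$ whose pullback to the blow-up is, modulo exceptional divisors, an ample class $\lambda$ on $B$. Let $S$ be a smooth intersection of $g-1$ corresponding hyperplane sections. It is simply connected by the Lefschetz theorem.

The natural map $\iota:H^2(B,\Q)\to H^2(Km(B),\Q)\to H^2(S,\Q)$ is induced by an algebraic correspondence, and
\[
\int_S\iota(x)\iota(y)=\frac12\int_B\lambda^{g-1}xy.
\]
Thus, if $\iota^t:H^2(S,\Q)\to H^{2g}(B,\Q)$ is the transpose, then $\iota^t\iota$ is the Hard Lefschetz isomorphism $\frac12\lambda^{g-1}$. Its inverse is algebraic, by Lieberman's theorem for abelian varieties \cite{lieberman}. So
\[
\Theta:=\iota\circ u^\ast\circ(\iota^t\iota)^{-1}\circ\iota^t
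\]
is algebraic. It acts as $u^\ast$ on the image of $\iota$ and as zero on the complement $\ker\iota^t$. This proves (1) and (2). We may choose $S$ over $\Qbar$, and then every cycle class on $S\times S$ has a representative over $\Qbar$.
\end{proof}

\subsection{The threefolds}
We will need the following condition on a variety $X$.
\begin{enumerate}
\item[(A)] The Picard number of $X$ is at least $3$, and for every nonzero $t\in T(X)_\C$, the subspace $t\cdot\NS(X)_\C$ of $H^4(X,\C)$ has dimension at least $3$.
\end{enumerate}
It passes to blow-ups of $X$ and, by (\ref{eq:sigma}), to conjugates. For a divisor class $D$ on a threefold $Y$, let $b_D$ denote the form $b_D(t,t')=\int_YDtt'$ on $T(Y)$.

\begin{proposition}\label{prop:Y}
There is a simply connected threefold $Y$ over $\Qbar$ such that:
\begin{enumerate}
\item $Y$ satisfies (A), and the product of any three classes in $T(Y)$ vanishes;
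\item for some $D\in\NS(Y)_K$, multiplication by $D$ on $T^{1,1}(Y,K)$ and multiplication by $D^\sigma$ on $T^{1,1}(Y^\sigma,K)$ have kernels of different dimensions;
\item for some $D'\in\NS(Y)_\R$, the real forms $b_{D'}$ and $b_{D'^\sigma}$ have different signatures.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ and $\Theta$ be as in Lemma \ref{lem:surface}, and let $q$ be the intersection form on $T(S)$, which is nondegenerate. Put $M=S\times S\times S$, so that $T(M)=T(S)^{\oplus3}$. Consider the following finitely many morphisms $f_k:S_k\to M$ from smooth surfaces: the inclusions of the three factors, the inclusions of the diagonals of the three pairs of factors, and resolutions of the components of $\Theta\times\{\mathrm{pt}\}$.

Embed the $S_k$ disjointly into some $\CP^N$. Together with the $f_k$, this embeds them disjointly into $M\times\CP^N$. Let $\tilde M$ be the blow-up along their union, with exceptional classes $\varepsilon_k$. Let $h_0$ be a sum of ample classes of the four factors of $M\times\CP^N$. For $a\gg0$, the class $h=ah_0-\sum\varepsilon_k$ is very ample. We let $Y\subseteq\tilde M$ be a smooth intersection of $N+3$ divisors of class $h$. All choices can be made over $\Qbar$. By the Lefschetz theorem, $Y$ is a simply connected threefold with $T(Y)=T(S)^{\oplus3}$.

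For $t,t',t''\in T(M)$, the product $tt't''$ restricts to zero on each $S_k$. Hence
\[
\int_Ytt't''=a^{N+3}\int_{M\times\CP^N}h_0^{N+3}tt't''.
\]
To see that this vanishes, we may assume that each of the three classes comes from one factor of $M$. Some factor then carries exactly one or exactly three of them, and the integral over that factor is zero.

The exceptional divisor over $S_k$ is a $\CP^{N+3}$-bundle on whose fibers $h$ is the hyperplane class. Therefore,
\[
b_{\varepsilon_k}(t,t')=\int_{S_k}f_k^\ast t\cdot f_k^\ast t'.
\]
Write $t=(t_1,t_2,t_3)$. It follows that rational combinations of the $\varepsilon_k$ realize the forms
\begin{equation}\label{eq:forms}
q(t_i,t_j')+q(t_j,t_i')\quad(1\leq i\leq j\leq3)\qquad\text{and}\qquad q(t_1,\Theta t_2')+q(t_1',\Theta t_2).
\end{equation}
The conjugate classes realize the analogous forms on $Y^\sigma$, with $\Theta^\sigma$ in place of $\Theta$.

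The first group of forms in (\ref{eq:forms}) shows that $t\cdot\NS(Y)_\C$ surjects onto the space of all $\beta t\in T(S)_\C^{\oplus3}$, where $\beta$ runs through the symmetric $3\times3$ matrices. If $t\neq0$, some linear form on $T(S)_\C$ maps $t$ to a nonzero vector of $\C^3$, and then it maps this space onto $\C^3$. This completes the proof of (1).

By (\ref{eq:forms}), there are divisor classes $D_0$ and $D$, with coefficients in $\Q$ and $\Q(\alpha)\subseteq K\cap\R$ respectively, such that $b_{D_0}=q\oplus q\oplus q$ and
\[
b_D(t,t')=q(t_1,(\Theta-\alpha)t_2')+q(t_1',(\Theta-\alpha)t_2)+q(t_3,t_3').
\]
For a transcendental class $t$, the product $Dt$ is orthogonal to $\NS(Y)$. So the kernel of multiplication by $D$ on $T(Y)_\C$ is the radical of $b_D$, namely
\[
F=\ker(\Theta^t-\alpha)\oplus\ker(\Theta-\alpha)\oplus0,
\]
where $\Theta^t$ is the $q$-adjoint. The kernel $F'$ of $D^\sigma$ on $T(Y^\sigma)_\C$ is given by the same formula with $\Theta^\sigma$ in place of $\Theta$, and with the same number $\alpha$. Both spaces are defined over $\Q(\alpha)$ and compatible with the Hodge decompositions.

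By (\ref{eq:sigma}), the $\alpha$-eigenspace of $\Theta^\sigma$ corresponds to the $\sigma^{-1}(\alpha)$-eigenspace of $\Theta$. Since $\Theta$ is a rational operator on $T(S)$, conjugate eigenvalues have eigenspaces of equal dimension. Thus $\dim F=\dim F'$. By Lemma \ref{lem:surface}, $F$ is purely of type $(1,1)$, whereas $F'$ contains a nonzero class of type $(2,0)$. So the $K$-rational $(1,1)$-classes span $F$ but not $F'$. This proves (2).

By the Hodge--Riemann relations, $q$ is negative definite on the real $(1,1)$-part of $T(S)$ and positive definite on its orthogonal complement; the same holds for $S^\sigma$. Hence $b_{D_0}$ is negative definite on $F_\R$, while $b_{D_0^\sigma}$ is nondegenerate but not negative definite on $F'_\R$. For small $\epsilon>0$,
\[
\sgn(b_{D+\epsilon D_0})-\sgn(b_{D-\epsilon D_0})=2\sgn(b_{D_0}|_{F_\R}),
\]
and similarly on $Y^\sigma$. The right hand sides differ, so one of the classes $D\pm\epsilon D_0$ satisfies (3).
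\end{proof}

\section{Rigidification by blowing up curves}\label{sec:rigid}
Let $X$ be a variety of dimension $n\geq3$ and Picard number $\rho$ which satisfies (A). Choose very ample classes $h,h_1,\dots,h_{\rho+2}$ such that any $\rho$ of the $h_j$ form a basis of $\NS(X)$. By the Hodge index theorem, any $\rho$ of the curve classes
\[
\gamma_j:=h^{n-2}h_j
\]
form a basis of the dual of $\NS(X)$. For each $j$, take $j+1$ general complete intersection curves of class $\gamma_j$. Denote all these curves by $C_1,\dots,C_r$. They are smooth and pairwise disjoint, and their normal bundles have degrees $d_i>0$. We call
\[
X':=Bl_{C_1\cup\dots\cup C_r}X
\]
a \emph{rigidification} of $X$. Conjugates of rigidifications are again rigidifications. We use the notation $e_i,f_i,\ell_i$ of Section \ref{subsec:bl}.

Let $K\subseteq\C$ be any subfield. In this section, $R(-)$ stands for either $H^{\ast,\ast}(-,K)$ or $H^{2\ast}(-,K)$, and $R^p$ for its part of degree $2p$. Then
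\[
R^1(X')=\NS(X)_K\oplus T_R\oplus\cE,\quad\text{where}\quad T_R:=R^1(X)\cap T(X)_K\quad\text{and}\quad\cE:=\bigoplus_iKe_i.
\]
Let $T_R^\sigma$ and $\cE^\sigma$ be the corresponding spaces for $X'^\sigma$.

\begin{proposition}\label{prop:rigid}
Let $\sigma\in\Aut(\C)$, and let $\phi:R(X')\to R(X'^\sigma)$ be an isomorphism of $K$-algebras. Then there is a constant $c\in K^\times$ such that:
\begin{enumerate}
\item[(P1)] $\phi(\cE)=\cE^\sigma$ and $\phi(T_R)=T_R^\sigma$;
\item[(P2)] $\phi(D)\in cD^\sigma+T_R^\sigma+\cE^\sigma$ for all $D\in\NS(X)_K$;
\item[(P3)] if $n\geq4$, then $\phi(D)\in cD^\sigma+T_R^\sigma$ for all $D\in\NS(X)_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe the relevant subspaces in terms of the algebra $R(X')$ alone. The same descriptions hold for $X'^\sigma$, so that $\phi$ has to respect them. Write $y\in R^1(X')$ as $y=x+\sum a_ie_i$ with $x\in R^1(X)$. We regard $a_i$ and $\ell_i=\ell_i(x)$ as linear forms in $y$. Then
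\begin{equation}\label{eq:ye}
ye_i=\ell_if_i+a_ie_i^2,
\end{equation}
and $f_i,e_i^2$ are linearly independent. By the rank of $y$ we mean the rank of multiplication by $y$ on $R^1(X')$.

\emph{Step 1: $\cE$ is the span of the elements of rank $\leq2$.}

By (\ref{eq:ye}), each $e_i$ has rank two. Conversely, we show that $y$ has rank $\geq3$ if $x\neq0$. If $x\in T_R$, this follows from (A), because $xD$ is the component of $yD$ in $H^4(X,K)$ for each $D\in\NS(X)_K$.

If $x\notin T_R$, then at most $\rho-1$ of the $\gamma_j$ vanish on $x$. So there are three curves $C_i$, of three different classes, with $\ell_i(x)\neq0$. We claim that the three products $ye_i$ are linearly independent. For $n\geq4$ this is clear from (\ref{eq:ye}). For $n=3$,
\[
ye_i=(\ell_i+d_ia_i)f_i-a_i[C_i].
\]
Each of these products either involves $f_i$ or is a nonzero multiple of $[C_i]$. The three classes $[C_i]$ are independent because $\rho\geq3$, and the claim follows.

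\emph{Step 2: the lines $Ke_i$ and the classes $\gamma_j$.}

The squares $e_i^2$ are linearly independent; for $n=3$ this uses $d_i\neq0$. For $y\in\cE$, the dimension of $y\cdot\cE$ is therefore the number of nonzero $a_i$. Hence $\phi(Ke_i)=Ke^\sigma_{\pi(i)}$ for some permutation $\pi$.

By (\ref{eq:ye}), the linear forms which vanish on the kernel of multiplication by $e_i$ make up the plane $U_i=\langle\ell_i,a_i\rangle$. For $i\neq k$, the intersection $U_i\cap U_k$ equals $K\ell_i$ if $[C_i]=[C_k]$, and it is zero otherwise. The numbers of curves in the classes $\gamma_j$ are pairwise distinct and at least two. It follows that $[C_{\pi(i)}]=[C_i]$, and that $\ell_i^\sigma\circ\phi$ is a multiple of $\ell_i$ for each $i$.

\emph{Step 3: proof of (P1) and (P2).}

The common kernel of the $\ell_i$ is $T_R\oplus\cE$, and $T_R$ is the annihilator of $\cE$ in this space. Together with Step 1, this proves (P1). So $\phi$ induces a map $\NS(X)_K\to\NS(X^\sigma)_K$ on the quotients by these kernels. Using $D\mapsto D^\sigma$, we view it as an automorphism of $\NS(X)_K$. By Step 2, each $\gamma_j$ is an eigenvector of its transpose. Since there are more than $\rho$ of these vectors and any $\rho$ of them form a basis, the automorphism is a scalar $c$. This is (P2).

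\emph{Step 4: proof of (P3).}

By (\ref{eq:curve}),
\[
\int e_iy^{n-1}=(-1)^na_i^{n-2}\bigl((n-1)\ell_i+d_ia_i\bigr).
\]
Up to a scalar, this polynomial in $y$ is determined by the algebra and the line $Ke_i$. For $n\geq4$, its only repeated linear factor is $a_i$. Hence $\phi$ maps $R^1(X)=\bigcap\ker a_i$ onto $R^1(X^\sigma)$, and (P3) follows from (P2).
\end{proof}

For exceptional divisors above points, the transcendental error term disappears.

\begin{corollary}\label{cor:rigid}
Let $Z$ be a variety of dimension $n\geq4$ which satisfies (A). Let $X\to Z$ be a nontrivial blow-up whose centers lie above finitely many points, let $I\subseteq\NS(X)_K$ be the span of its exceptional divisors, and let $X'$ be a rigidification of $X$. Then for each isomorphism $\phi:R(X')\to R(X'^\sigma)$ there is a constant $c\in K^\times$ with
\[
\phi(D)=cD^\sigma\quad\text{for all }D\in I\qquad\text{and}\qquad\int\phi(w)=c^n\int w\quad\text{for all }w\in R^n(X').
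\]
\end{corollary}

\begin{proof}
Let $D\in I$ and let $h$ be an ample class on $Z$. By (P3), $\phi(D)=cD^\sigma+t$ and $\phi(h)=ch^\sigma+t'$ with $t,t'\in T_R^\sigma$. The class $D$ annihilates $H^2(Z,K)$, which contains $h$ and $T_R$; the same holds for $D^\sigma$ on the conjugate variety. Applying $\phi$ to $D\cdot T_R=0$, we get $t\cdot T_R^\sigma=0$ from (P1). Therefore,
\[
0=\phi(Dh)=(cD^\sigma+t)(ch^\sigma+t')=c\,th^\sigma.
\]
The Hard Lefschetz theorem on $Z^\sigma$ gives $t=0$. For the second identity, take $w=D^n$, where $D$ is the exceptional class of the first point that was blown up.
\end{proof}

Condition (A) is no restriction on the birational class:

\begin{lemma}\label{lem:A}
Every variety $Z$ of dimension $\geq4$ has a blow-up which satisfies (A).
\end{lemma}

\begin{proof}
Three times in succession, blow up a smooth complete intersection surface. A nonzero class $t\in T(Z)_\C$ restricts nontrivially to each of these surfaces, by the Lefschetz theorem. Its products with the three exceptional classes are thus nonzero and lie in different summands of (\ref{eq:bl}).
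\end{proof}

\section{Proof of Theorem \ref{thm:tr}}
\subsection{Threefolds}
Let $Y$ and $D$ be as in Proposition \ref{prop:Y}, and let $Y'$ be a rigidification of $Y$ over $\Qbar$. It is simply connected. Put $R=H^{\ast,\ast}(-,K)$, and suppose that there is an isomorphism $\phi:R(Y')\to R(Y'^\sigma)$.

Let $N\subseteq R^2(Y')$ be the span of $\cE\cdot R^1(Y')$. By (\ref{eq:ye}), it is spanned by the $f_i$ and the curve classes of $Y$. By (P1), $\phi$ maps $N$ onto the corresponding space $N^\sigma$. For $x\in T_R$, the class $Dx\in H^4(Y,K)$ is orthogonal to $\NS(Y)$, so it lies in $N$ only if it is zero. The same holds on the conjugate variety.

By (P2), $\phi(D)=cD^\sigma+t+e$ with $t\in T_R^\sigma$ and $e\in\cE^\sigma$. Let $x\in T_R$. Then $\phi(x)\in T_R^\sigma$ and $e\phi(x)=0$. By Proposition \ref{prop:Y}(1) and (\ref{eq:sigma}), the class $t\phi(x)$ is orthogonal to $T(Y^\sigma)$. It is thus a combination of curve classes of $Y^\sigma$ and lies in $N^\sigma$. We conclude that
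\[
Dx=0\iff Dx\in N\iff D^\sigma\phi(x)\in N^\sigma\iff D^\sigma\phi(x)=0.
\]
This contradicts Proposition \ref{prop:Y}(2), and so $X=Y'$ satisfies Theorem \ref{thm:tr}(1).

\subsection{Birational classes of dimension at least five}
Theorem \ref{thm:tr}(2) is the case $m=2$, $\sigma_1=\mathrm{id}$ of the following statement.

\begin{theorem}\label{thm:tr'}
Let $\sigma_1,\dots,\sigma_m\in\Aut(\C)$, $m\geq2$, be such that $\sigma_j\sigma_i^{-1}$ moves an element of $K\cap\Qtr$ whenever $i<j$. Then every variety $Z$ of dimension $\geq5$ has a blow-up $X$ for which the algebras $H^{\ast,\ast}(X^{\sigma_i},K)$ are pairwise non-isomorphic. It can be chosen over $\Qbar$ if $Z$ is defined over $\Qbar$.
\end{theorem}

\begin{proof}
For a variety $W$ and $D\in\NS(W)_K$, let $r(W,D)$ be the rank of
\[
\cup D:H^{2,2}(W,K)\longrightarrow H^{3,3}(W,K),
\]
and put $\Delta_{ij}(W,D):=r(W^{\sigma_i},D^{\sigma_i})-r(W^{\sigma_j},D^{\sigma_j})$. By (\ref{eq:bl}), blowing up $V\subseteq W$ adds to $r(W,D)$ the rank of $D|_V$ on $H^{1,1}(V,K)$ and, if $V$ has codimension $\geq3$, its rank on $H^0(V,K)$. The latter is conjugation invariant. In particular,
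\begin{equation}\label{eq:Delta}
\Delta_{ij}(Bl_VW,D)=\Delta_{ij}(W,D)\quad\text{if }\dim V\leq1\text{ or }D|_V=0.
\end{equation}

By Lemma \ref{lem:A}, we may assume that $Z$ satisfies (A). Choose distinct points $z_{ij}\in Z$ for $i<j$. We modify $Z$ above these points, one after another.

Fix $i<j$, put $\sigma=\sigma_j\sigma_i^{-1}$, and take $Y$ from Proposition \ref{prop:Y}. Multiplication by an ample class is injective on $H^2$ of a threefold. So either an ample class or the class in Proposition \ref{prop:Y}(2) is a class $D_Y$ whose rank on $T^{1,1}(Y,K)$ differs from the rank of $D_Y^\sigma$ on $T^{1,1}(Y^\sigma,K)$.

Apply Lemma \ref{lem:place} to the variety constructed so far, to the point $z_{ij}$ and to $V=Y^{\sigma_i^{-1}}$. We obtain $V'\subseteq W$ and a $K$-linear combination $D_{ij}$ of exceptional divisors above $z_{ij}$ which restricts on $V'$ to the pullback of $D_Y^{\sigma_i^{-1}}$. On a threefold, a divisor class maps $\NS$ into the span of the curve classes, and it maps $T$ into the annihilator of $\NS$. These two subspaces of $H^4$ are complementary. Its rank on $H^{1,1}(-,K)$ is thus the sum of its rank on $\NS_K$, which is conjugation invariant, and its rank on $T^{1,1}(-,K)$, which is unchanged by birational pullback. By the choice of $D_Y$, it follows that
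\[
\Delta_{ij}(Bl_{V'}W,D_{ij})\neq\Delta_{ij}(W,D_{ij}).
\]
We continue with one of the two varieties $W$ and $Bl_{V'}W$ on which this number is nonzero.

After all pairs have been treated, let $X$ be a rigidification of the result. By (\ref{eq:Delta}), we have $\Delta_{ij}(X,D_{ij})\neq0$ for all $i<j$. By Corollary \ref{cor:rigid}, an isomorphism $H^{\ast,\ast}(X^{\sigma_i},K)\cong H^{\ast,\ast}(X^{\sigma_j},K)$ would map $D_{ij}^{\sigma_i}$ to a nonzero multiple of $D_{ij}^{\sigma_j}$, and so it would force $\Delta_{ij}(X,D_{ij})=0$. Hence no such isomorphism exists. If $Z$ is defined over $\Qbar$, then all centers can be chosen over $\Qbar$.
\end{proof}

\section{Real cohomology algebras in each birational equivalence class}
In this section we prove Theorem \ref{thm:real}. Represent the given class by a variety $Z$ of dimension $n\geq4$ which satisfies (A), and let $L$ be a finitely generated field of definition of $Z$. Choose a prime $l$ with $\sqrt l\notin L(i)$, and $\sigma\in\Aut(\C/L(i))$ with $\sigma(\sqrt l)=-\sqrt l$. For every blow-up $X$ of $Z$, both $X$ and $X^\sigma$ are then birational to $Z$. We will apply Corollary \ref{cor:rigid} with $R=H^{2\ast}(-,\R)$.

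\subsection{Dimension at least five}
Let $Y$ and $D'$ be as in Proposition \ref{prop:Y} for $K=\R$. Apply Lemma \ref{lem:place} to $V=Y\times\CP^{n-5}$, so that $V'\subseteq W$ has codimension two. Let $D$ and $D_1$ be real combinations of exceptional divisors which restrict on $V'$ to the pullbacks of $D'$ and of the hyperplane class of $\CP^{n-5}$. On $W$ and its blow-ups, consider the form
\begin{equation}\label{eq:H4}
(x,y)\mapsto\int DD_1^{n-5}xy\quad\text{on }H^4(-,\R).
\end{equation}
Let $\delta(-)$ be its signature minus the signature of the corresponding form on the $\sigma$-conjugate.

The decomposition $H^2(V',\R)=\NS(V')_\R\oplus T(Y)_\R$ is orthogonal for $\int_{V'}DD_1^{n-5}xy$. On the first summand this form is conjugation invariant, and on the second it is $b_{D'}$. By (\ref{eq:codim2}) and Proposition \ref{prop:Y}(3), we get $\delta(Bl_{V'}W)\neq\delta(W)$. Choose one of these two varieties with $\delta\neq0$, and let $X$ be a rigidification of it. The new classes $f_i,e_i^2$ in $H^4(X,\R)$ are algebraic and orthogonal to the old ones, so $\delta(X)\neq0$.

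By Corollary \ref{cor:rigid}, any isomorphism $\phi:H^{2\ast}(X,\R)\to H^{2\ast}(X^\sigma,\R)$ pulls back the conjugate form to $c^{-(n-4)}c^n=c^4$ times the form (\ref{eq:H4}). As $c^4>0$, this contradicts $\delta(X)\neq0$.

\subsection{Dimension four}
Here we have to use cohomology of odd degree. Let $W$ have dimension $k\in\{2,4\}$, and let $\bD=(D_1,D_2,D_3)$ be a triple in $\NS(W)_\R$. We denote by $s(W,\bD)$ the signature of the quadratic form
\[
Q(x_1,x_2,x_3):=\int_W(D_1x_2x_3+D_2x_3x_1+D_3x_1x_2)\quad\text{on }H^{k-1}(W,\R)^{\oplus3}.
\]

\begin{lemma}\label{lem:ExE}
Let $d$ be a positive integer, $E=\C/\Z[\sqrt{-d}]$ and $A=E\times E$. Define $\eta=\pm1$ by $\sigma(\sqrt{-d})=\eta\sqrt{-d}$. Then there is a triple $\bD$ with $s(A,\bD)=4$ and $s(A^\sigma,\bD^\sigma)=4\eta$.
\end{lemma}

\begin{proof}
Let $u$ be the endomorphism $\sqrt{-d}$ of $E$, and let $p_1,p_2:A\to E$ be the projections. The pullbacks of the point class under $p_1$, $p_2$, $p_1-p_2$ and $up_1-p_2$ span $\NS(A)_\R=H^{1,1}(A,\R)$. In particular, every alternating form on $H^1(A,\R)$ which is invariant under the complex structure can be written as $\int Dxy$ with $D\in\NS(A)_\R$.

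Identify $H^1(A,\R)$ with the quaternions in such a way that the complex structure is left multiplication by $\mathbf i$. Let $\langle\,,\rangle$ be the standard scalar product. Choose $D_1,D_2,D_3$ which give the forms $\langle x\mathbf i,y\rangle$, $\langle x\mathbf j,y\rangle$ and $\langle x\mathbf k,y\rangle$. In the variables $y_1=x_1\mathbf i$, $y_2=x_2\mathbf j$ and $y_3=x_3\mathbf k$, we have
\[
Q=-\sum_{a<b}\langle y_a,y_b\rangle=\frac12\bigl(|y_1|^2+|y_2|^2+|y_3|^2-|y_1+y_2+y_3|^2\bigr).
\]
This form has signature $8-4=4$.

Choose a real isomorphism $\psi:H^1(E,\R)\to H^1(E^\sigma,\R)$ which intertwines $u^\ast$ and $(u^\sigma)^\ast$. By (\ref{eq:sigma}), these operators act on the $(1,0)$-classes by $\sqrt{-d}$ and $\eta\sqrt{-d}$ respectively. So $\psi$ preserves the orientations if and only if $\eta=1$. After rescaling, it takes the point class to $\eta$ times the point class. The induced isomorphism $H^\ast(A,\R)\to H^\ast(A^\sigma,\R)$ preserves integrals, and it maps $D$ to $\eta D^\sigma$ for each of the four generators above. It therefore multiplies $Q$ by $\eta$.
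\end{proof}

\begin{lemma}\label{lem:s}
Let $\pi:\tilde W\to W$ be the blow-up of a fourfold along a smooth subvariety $V$.
\begin{enumerate}
\item If $V$ is a surface, then $s(\tilde W,\pi^\ast\bD)=s(W,\bD)-s(V,\bD|_V)$ for every triple $\bD$ on $W$.
\item If $\dim V\leq1$, then $s(\tilde W,\bD)=s(W,\pi_\ast\bD)$ for every triple $\bD$ on $\tilde W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^3(\tilde W,\R)=H^3(W,\R)\oplus H^1(V,\R)$, and (1) follows from (\ref{eq:codim2}). In (2), classes in $H^3(W,\R)$ restrict to zero on $V$. They thus annihilate the exceptional class and the second summand. So $Q$ is the orthogonal sum of the form of $(W,\pi_\ast\bD)$ and a form on $H^1(V,\R)^{\oplus3}$. If $V$ is a curve, then each $D_i$ induces a multiple of the intersection form on $H^1(V,\R)$. An automorphism of $H^1(V,\R)$ which reverses the intersection form changes the sign of the second form. Its signature is therefore zero.
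\end{proof}

Let $A_1$ and $A_2$ be the surfaces of Lemma \ref{lem:ExE} for $d=1$ and $d=l$. Their signs are $\eta_1=1$ and $\eta_2=-1$. Choose distinct points $z_1,z_2\in Z$. For $k=1,2$ in turn, place a birational model $A_k'$ of $A_k$ above $z_k$ by Lemma \ref{lem:place}; this involves only blow-ups of points and curves. Choose a triple $\bD_k$ of real combinations of exceptional divisors above $z_k$ which restricts on $A_k'$ to the pullback of the triple of Lemma \ref{lem:ExE}, and then blow up $A_k'$. Let $X$ be a rigidification of the result.

By Lemma \ref{lem:s}(2), the signature attached to $\bD_k$ is zero before $A_k'$ is blown up. This blow-up changes it by $-4$, and the later ones do not change it. The same computation applies to the conjugates. Hence
\[
s(X,\bD_k)=-4\quad\text{and}\quad s(X^\sigma,\bD_k^\sigma)=-4\eta_k.
\]
Suppose that $\phi:H^\ast(X,\R)\to H^\ast(X^\sigma,\R)$ is an isomorphism. By Corollary \ref{cor:rigid}, it pulls back the form of $\bD_k^\sigma$ to $c^3$ times the form of $\bD_k$, with the same $c$ for $k=1,2$. So $c$ has both the sign $\eta_1$ and the sign $\eta_2$. This contradiction completes the proof of Theorem \ref{thm:real}.

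\section{Invariance results and optimality}\label{sec:inv}
\subsection{Rational varieties of small dimension}
\begin{proposition}\label{prop:low}
Let $X$ be a rational variety and let $\sigma\in\Aut(\C)$.
\begin{enumerate}
\item If $\dim X\leq3$, then $H^{\ast,\ast}(X,K)\cong H^{\ast,\ast}(X^\sigma,K)$ for all $K$.
\item If $\dim X=3$, then $X$ and $X^\sigma$ are diffeomorphic.
\item If $\dim X=4$ and $K=\R,\C$, then $H^{\ast,\ast}(X,K)\cong H^{\ast,\ast}(X^\sigma,K)$ and $H^{2\ast}(X,K)\cong H^{2\ast}(X^\sigma,K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=\dim X$. Since $h^{2,0}(X)=0$, the groups $H^2(X,\Q)$ and $H^{2n-2}(X,\Q)$ are spanned by products of divisor classes. This gives (1).

By Jupp \cite{jupp}, a closed simply connected smooth $6$-manifold with torsion-free homology is determined by $b_3$, the cubic form on $H^2(-,\Z)$, the class $w_2$ and the linear form $p_1$. A rational threefold is simply connected. Its homology is torsion-free, because the torsion of $H^3(-,\Z)$ is a birational invariant \cite{artin-mumford}. As $H^2(X,\Z)=\operatorname{Pic}(X)$, $w_2\equiv c_1$ and $p_1=c_1^2-2c_2$, the above data are conjugation invariant. This gives (2).

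For (3), let $\Lambda\subseteq H^{2\ast}(X,\Q)$ be the subalgebra generated by divisors; it is conjugation invariant. Let $P\subseteq H^4(X,\Q)$ be the orthogonal complement of its degree four part. By Poincar\'e duality, $H^2(X,\Q)\cdot P=0$. So $P$ is a primitive sub-Hodge structure, and $H^{2\ast}(X,\Q)=\Lambda\oplus P$. The algebras $H^{2\ast}(X,\R)$ and $H^{\ast,\ast}(X,\R)$ are thus determined by $\Lambda$, with its degree map, and by the intersection forms on $P_\R$ and on its $(2,2)$-part respectively. By the Hodge--Riemann relations, these forms depend only on the Hodge numbers of $P$, which are conjugation invariant. The case $K=\C$ follows by extension of scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ represent the given class, and let $L$ be a finitely generated field of definition of $Z$. The conjugates under $\Aut(\C/L)$ of any blow-up of $Z$ are birational to $Z$. For $K\neq\R,\C$ we apply Theorem \ref{thm:dim}. Since $L\cap\Qbar$ is a number field, $\Aut(\C/L)$ induces infinitely many automorphisms of $\Qtr$. For $K=\R,\C$ we can therefore apply Theorem \ref{thm:tr'}. Optimality is Proposition \ref{prop:low}.
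\end{proof}

\subsection{Real and complex coefficients}
\begin{proposition}\label{prop:F}
For every variety $X$ there is a totally real number field $F$ such that, for $K=\R,\C$, the isomorphism class of $H^{\ast,\ast}(X^\sigma,K)$ depends only on $\sigma|_F$.
\end{proposition}

In particular, for these two fields one cannot have infinitely many conjugates in Theorem \ref{thm:main}.

\begin{proof}
Let $\mu$ be the action of the unit circle on $H^{2\ast}(X,\R)$ which is $z^{p-q}$ on $H^{p,q}(X)$. The Hodge group $G$ is the smallest algebraic group over $\Q$ which contains its image. It is connected and reductive, acts by algebra automorphisms, fixes an ample class $h$ and preserves the associated polarization.

We use Mumford's construction of CM points \cite{mumford}. A maximal torus of $G_\R$ containing the image of $\mu$ is the centralizer of a regular element of the Lie algebra. The centralizer of a nearby rational element is $G(\R)$-conjugate to it. So there is some $g\in G(\R)$ for which the Hodge group $G'$ of $\mu'=g\mu g^{-1}$ is a torus. Since $G'(\R)$ preserves the polarization and commutes with $\mu'(i)$, it is compact. Complex conjugation therefore acts by $-1$ on the characters of $G'$, and so it is central in the Galois group of the splitting field of $G'$. The real subfield $F$ of this splitting field is thus Galois over $\Q$ and totally real.

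The algebra of $\mu'$-invariants is a sum of weight spaces of $G'$ and is stable under complex conjugation. Hence
\begin{equation}\label{eq:R0}
g\cdot H^{\ast,\ast}(X,\C)=R_0\otimes_F\C
\end{equation}
for a graded $F$-subalgebra $R_0\subseteq H^{2\ast}(X,F)$ containing $h$. By (\ref{eq:sigma}), there is an isomorphism $H^{\ast,\ast}(X^\sigma,\C)\cong R_0\otimes_{F,\sigma}\C$ which takes $h^\sigma$ to $h$. This settles the case $K=\C$.

If $\sigma_1$ and $\sigma_2$ agree on $F$, then the algebras $H^{\ast,\ast}(X^{\sigma_k},\R)$ are thus the fixed algebras of two antilinear involutions $c_1,c_2$ of one complex algebra, both fixing $h$. The Lefschetz decomposition for $h$, with the usual signs, defines a symmetric bilinear form $Q$ on this algebra which is the same for $k=1,2$. By the Hodge--Riemann relations, both Hermitian forms $Q(x,c_ky)$ are positive definite. The automorphism $w=c_1c_2$ satisfies $Q(x,c_2y)=Q(x,c_1wy)$, so it is diagonalizable with positive eigenvalues. Its positive square root is then also an automorphism of the graded algebra. From $c_1wc_1=w^{-1}$ we obtain $c_2=w^{-1/2}c_1w^{1/2}$. The two real algebras are therefore isomorphic.
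\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Part (1) follows from Theorem \ref{thm:tr} and Proposition \ref{prop:F}. In (2), necessity follows from Theorem \ref{thm:dim}, and for $K=\R,\C$ we can take $L=\Qtr$. It remains to treat $K=\Q$, for which we recall a standard argument.

By Cattani--Deligne--Kaplan \cite{cdk}, the points at which a smooth projective family acquires non-generic Hodge classes form a countable union of proper closed algebraic subvarieties of the base. Over a countable field there are only countably many families. Adjoining fields of definition repeatedly, we find a countable algebraically closed field $L$ such that, for every family over $L$, these subvarieties are defined over $L$. Any variety $X$ is the fiber of a family over a smooth irreducible $L$-variety at an $L$-generic point $s$. For $\sigma\in\Aut(\C/L)$, the conjugate $X^\sigma$ is the fiber at $\sigma(s)$. Both points avoid the above subvarieties, so parallel transport identifies the two algebras of Hodge classes.
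\end{proof}

\subsection{Algebraic coefficients and varieties over number fields}
Our last statement is conditional and is not used elsewhere in the paper. For $X$ over $\Qbar$, Grothendieck's period conjecture says that the comparison between de Rham and singular cohomology is a $\Qbar$-generic point of the torsor of motivic periods, see \cite{bost-charles}. Under the Hodge conjecture, this is a torsor under the Mumford--Tate group. The Hodge filtration is defined over $\Qbar$ in de Rham cohomology. So the two conjectures imply that, in singular cohomology, it is a $\Qbar$-generic point of its orbit under the Hodge group, cf.\ \cite{kreutz}.

\begin{proposition}\label{prop:period}
Assume the Hodge conjecture and Grothendieck's period conjecture. Let $K\subseteq\Qbar$ be a subfield with $K\cap\Qtr=\Q$. Then $H^{\ast,\ast}(X,K)\cong H^{\ast,\ast}(X^\sigma,K)$ for all $X$ over $\Qbar$ and all $\sigma$.
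\end{proposition}

\begin{proof}
By the Hodge conjecture, it suffices to show $H^{p,p}(X,K)=H^{p,p}(X,\Q)\otimes K$. We keep the notation of the proof of Proposition \ref{prop:F}. Let $v\in H^{p,p}(X,K)$. Then $v$ and $\overline v$ are $\Qbar$-rational and lie in the $p$-th step of the Hodge filtration. By genericity, they lie in all its $G(\C)$-translates. Thus $v$ belongs to the largest $G$-stable subspace $U$ of $H^{p,p}(X)$.

Since $G(\Q)$ is Zariski dense in $G$, (\ref{eq:R0}) shows that $U$ is the intersection of the $G(\Q)$-translates of $R_0\otimes_F\C$ in degree $2p$. So $U$ is defined over $F$. As $F$ is Galois over $\Q$ and $F\cap K=\Q$, the fields $F$ and $K$ are linearly disjoint. If we write $v=\sum k_jv_j$ with rational classes $v_j$ and $\Q$-linearly independent $k_j\in K$, it follows that each $v_j$ lies in $U\subseteq H^{p,p}(X)$.
\end{proof}

\end{document}
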